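\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf On the optimality of Koksma's criterion in Khinchin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Berkes and Weber
that Koksma's criterion in Khinchin's conjecture is optimal. The proof
works for every weight $w(n)=o(\log\log n)$, which answers a question
of theirs, and the counterexample is the centered indicator of an open
set. As a consequence, we sharpen their divergence result for series
$\sum c_kf(kx)$.
\end{abstract}

\section{Introduction}

We write $|E|$ for the Lebesgue measure of a subset $E$ of $\T=\R/\Z$,
and $\#A$ for the number of elements of a finite set $A$. Consider a
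function $f$ with
\begin{equation}\label{fcond}
f\in L^2(\T),\qquad \int_\T f(x)\,dx=0,\qquad
f(x)\sim\sum_{k\ne0}a_ke^{2\pi ikx}.
\end{equation}
In 1923 Khinchin \cite{kh} raised the question whether
\begin{equation}\label{khin}
\lim_{N\to\infty}\frac1N\sum_{k=1}^Nf(kx)=0\qquad\text{a.e.}
\end{equation}
Marstrand \cite{ma} showed in 1970 that this can fail, even for the
centered indicator of an open set. On the positive side, Koksma
\cite{ko} had obtained (\ref{khin}) under the condition
\begin{equation}\label{kok}
\sum_{k=1}^\infty|a_k|^2\sigma_{-1}(k)<\infty,\qquad\text{where}\quad
\sigma_{-1}(k)=\sum_{d|k}\frac1d .
\end{equation}
Gronwall's theorem \cite{gr} gives $\sigma_{-1}(k)=O(\log\log k)$, so
the factor $\sigma_{-1}(k)$ in (\ref{kok}) may be replaced by
$\log\log k$.

Bourgain \cite{bo} reproved the failure of (\ref{khin}) by his entropy
method, and stated without proof that the double logarithm is
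essentially sharp. The main theorem of Berkes and Weber
\cite[Theorem 1]{bw} says that no nonnegative weight
$w(k)=o(\log\log k)$ can replace $\sigma_{-1}(k)$ in (\ref{kok}),
provided that $w$ is sub-multiplicative and bounded in mean. They left
open whether these two provisos can be dropped. We give a direct proof
of their theorem which uses neither.

\bigskip\noindent
{\bf Theorem 1.} {\it Let $w(n)\ge0$ $(n=1,2,\ldots)$ satisfy
$w(n)=o(\log\log n)$, and let $0<\e<1$. There is an open set
$E\subset\T$ with $|E|<\e$ such that the Fourier coefficients of
$f=\one_E-|E|$ satisfy
$$\sum_{k=1}^\infty|a_k|^2w(k)<\infty,$$
while
\begin{equation}\label{sweep}
\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\one_E(kx)=1\qquad\text{a.e.}
\end{equation}
In particular, $f$ satisfies {\rm(\ref{fcond})} but not
{\rm(\ref{khin})}.}

\bigskip
For instance, one can take $w(n)=\sigma_{-1}(n)^\theta$ with
$0<\theta<1$, or $w(n)=\eta_n\sigma_{-1}(n)$ with any nonnegative
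$\eta_n\to0$.

The argument in \cite{bw} is indirect. It carries the entropy criterion
over to a weighted space, using the Banach principle, Gaussian
randomization and Sudakov's minoration, and then quotes an entropy
estimate from \cite{bo}.\footnote{We refer to the arXiv version, where
this estimate cannot be taken as printed. In the notation used there, a
family of at most $d/2+1$ functions is said to have covering number at
least $T$, whereas the choice of $T$ forces $T\ge d-2$.} Our proof
constructs $E$ directly, and its only tools are the pigeonhole
principle, Chebyshev's inequality and Parseval's identity.

The construction owes much to the earlier counterexamples. Integers
composed of small primes and sorted by size occur in \cite{ma} and
\cite{bo}. The closest argument is the short proof of Marstrand's
theorem by Quas and Wierdl \cite{qw}, which uses Rokhlin towers and
views multiplication by $k$ as a shift by $\log k$. The Rokhlin lemma,
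however, says nothing about Fourier coefficients. The new point here is
that the base of the tower can be replaced by a single arc in random
position. Its preimages overlap, but they are pairwise independent, a
fact familiar from inhomogeneous Diophantine approximation
\cite[Chapter VII]{ca}, and this is enough. We obtain sets of measure
$O(1/L)$ with only $\exp\exp O(L)$ boundary points, which accounts for
the double logarithm.

Berkes and Weber applied their theorem to series $\sum c_kf(kx)$. Their
Weyl factor $h$ is defined by
$$g(r)=\sum_{k=1}^\infty|a_{rk}|^2,\qquad G(d)=\sum_{r\le2d}g(r),\qquad
h(n)=\sum_{d|n}\big(dg(d)+G(d)\big).$$
By \cite[Theorem 2]{bw}, the condition
$\sum c_k^2h(k)(\log k)^2<\infty$ guarantees a.e.\ convergence, but the
condition $\sum c_k^2h(k)(\log k)^{-\delta}<\infty$, $\delta>0$, does
not. Since Theorem 1 allows irregular weights, any factor tending to
zero can now be used in the second statement.

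\bigskip\noindent
{\bf Theorem 2.} {\it Let $\eta_k\ge0$, $\eta_k\to0$, and put
$c_k=1/k$. There is a bounded $f$ satisfying {\rm(\ref{fcond})} such
that $\sum_{k\ge1}c_k^2h(k)\eta_k<\infty$, but
$\sum_{k\ge1}c_kf(kx)$ diverges a.e.}

\section{Proof of Theorem 1}

The set $E$ will be a union of sets of the following kind.

\bigskip\noindent
{\bf Proposition.} {\it For any integers $q,L\ge2$ there is an open set
$U\subset\T$ such that:

\smallskip\noindent
{\rm(a)} $|U|\le6q/L$, and $U$ has at most $\exp(q^{4L})$ boundary
points;

\smallskip\noindent
{\rm(b)} for every $x$ outside a set of measure at most $1/q$, there is
an integer $j\ge1$ such that $kx\in U$ for all integers $k$ with
$q^{j-1}<k\le q^j$.}

\bigskip\noindent
{\bf Proof.} Put $Q=q^L$ and $P=Q!=\prod_{p\le Q}p^{e_p}$. Let $A$ be
the set of divisors of $P^{Q+1}$, and let $M$ be the set of multiples
of $P$ in $A$. Then $m/k\in A$ whenever $m\in M$ and $1\le k\le Q$.
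Moreover $\#M>Q$, and
$$\frac{\#A}{\#M}=\prod_{p\le Q}\frac{(Q+1)e_p+1}{Qe_p+1}
\le\Big(1+\frac1Q\Big)^Q<3.$$
By the pigeonhole principle there is a residue $r$ for which the set
$$B=\{n\in A:\ \lfloor\log_qn\rfloor\equiv r\ \text{or}\ r+1\pmod L\}$$
satisfies $\#B\le2\,\#A/L\le6\,\#M/L$. Given $m\in M$, put
$t=\lfloor\log_qm\rfloor$ and choose $j=j(m)\in\{1,\ldots,L\}$ with
$t-j\equiv r\pmod L$. If $q^{j-1}<k\le q^j$, then $k\le Q$ and
$q^{t-j}\le m/k<q^{t-j+2}$. Hence
\begin{equation}\label{quot}
m/k\in B\qquad\text{for all integers $k$ with } q^{j-1}<k\le q^j .
\end{equation}

Next, let $I$ be an open arc of length $q/\#M<1$, and let $(x,y)$ be
uniformly distributed on $\T^2$. For $m\ne m'$ the map
$(x,y)\mapsto(mx-y,\,m'x-y)$ is given by an integer matrix with nonzero
determinant, so it preserves Lebesgue measure on $\T^2$. The events
$\{mx\in y+I\}$, $m\in M$, are therefore pairwise independent, each of
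probability $q/\#M$. The number of them that occur has mean $q$ and
variance at most $q$, so by Chebyshev's inequality it is zero with
probability at most $1/q$. By Fubini's theorem we can fix $y$ so that,
with $J=y+I$, the set
$$X=\{x\in\T:\ mx\notin J\ \text{for all}\ m\in M\}$$
has measure at most $1/q$.

Now define
$$U=\{x\in\T:\ nx\in J\ \text{for some}\ n\in B\}.$$
The set $\{x:nx\in J\}$ consists of $n$ open arcs of total length
$|J|$. Thus $|U|\le\#B\cdot q/\#M\le6q/L$, and, since $Q\ge4$, the
number of boundary points of $U$ is at most
$$2\sum_{n\in B}n\le2P^{2(Q+1)}\le2Q^{2Q(Q+1)}\le\exp(Q^4).$$
This proves (a). If $x\notin X$, take $m\in M$ with $mx\in J$ and let
$j=j(m)$. For $q^{j-1}<k\le q^j$ we have $(m/k)(kx)=mx\in J$, so
$kx\in U$ by (\ref{quot}). This proves (b). \qed

\bigskip\noindent
{\bf Proof of Theorem 1.} For measurable $F\subset\T$ put
$$\|F\|_w=\Big(\sum_{k\ge1}|\widehat{\one_F}(k)|^2w(k)\Big)^{1/2}.$$
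If $F$ has at most $R$ boundary points, where $R\ge2$, then $\one_F$ is
a step function and $|\widehat{\one_F}(k)|\le R/k$. Using Parseval's
identity for $k\le R^3$, and $w(k)=O(k^{1/6})$ for $k>R^3$, we get
\begin{equation}\label{norm}
\|F\|_w^2\le|F|\max_{k\le R^3}w(k)+R^2\sum_{k>R^3}\frac{w(k)}{k^2}
\le|F|\cdot o(\log\log R)+O(R^{-1/2})
\end{equation}
as $R\to\infty$, where the $o$ and $O$ terms depend only on $w$ and
$R$.

We choose sets $U_2,U_3,\ldots$ one after another. Suppose that the
$U_i$ with $i<q$ have been chosen. Let $U_q$ be the set given by the
Proposition for this $q$ and a large $L$, and let
$F_q=U_q\setminus\bigcup_{i<q}U_i$. The earlier sets have finitely many
boundary points, so for large $L$ the set $F_q$ has at most
$R=2\exp(q^{4L})$ of them. With $q$ fixed and $L\to\infty$, we have
$|F_q|=O(1/L)$ and $\log\log R=O(L)$, so (\ref{norm}) gives
$\|F_q\|_w\to0$. We can therefore fix $L$ so that
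$$|U_q|\le\e\,2^{-q},\qquad\|F_q\|_w\le2^{-q}.$$

The set $E=\bigcup_{q\ge2}U_q$ is open, and $|E|<\e$. As
$\one_E=\sum_q\one_{F_q}$ in $L^1$, Minkowski's inequality gives
$\|E\|_w\le\sum_q\|F_q\|_w<\infty$. This is the required bound, because
$a_k=\widehat{\one_E}(k)$ for $k\ge1$.

Finally, the exceptional sets in (b) have measure tending to $0$ as
$q\to\infty$, so almost every $x$ lies outside infinitely many of them.
For each of the corresponding $q$, property (b) provides $N=q^j\ge q$
with
$$\frac1N\sum_{k=1}^N\one_E(kx)\ge\frac{q^j-q^{j-1}}{q^j}=1-\frac1q .$$
This proves (\ref{sweep}). \qed

\section{Proof of Theorem 2}

The deduction follows \cite[Section 3]{bw}, with a different weight.
Replacing $\eta_k$ by $\sup_{i\ge k}\eta_i$, we may assume that
$(\eta_k)$ is non-increasing. Put
$$w(n)=\sum_{r|n}\frac{\eta_{\lceil r/2\rceil}}{r}.$$
For every integer $K\ge1$ we have
$w(n)\le2K\eta_1+\eta_K\sigma_{-1}(n)$, so $w(n)=o(\log\log n)$ by
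Gronwall's bound. Let $f$ be the function given by Theorem 1 for this
$w$. Changing the order of summation, and using
$\sum_{d\ge D}d^{-2}\le2/D$ for integers $D\ge1$, we obtain
\begin{align*}
\sum_{k\ge1}\frac{h(k)\eta_k}{k^2}
&\le2\sum_{d\ge1}\frac{\eta_d}{d^2}\big(dg(d)+G(d)\big)
=2\sum_{r\ge1}g(r)\Big(\frac{\eta_r}{r}
+\sum_{d\ge r/2}\frac{\eta_d}{d^2}\Big)\\
&\le10\sum_{r\ge1}g(r)\frac{\eta_{\lceil r/2\rceil}}{r}
=10\sum_{n\ge1}|a_n|^2w(n)<\infty .
\end{align*}
At any $x$ where $\sum f(kx)/k$ converges, Kronecker's lemma gives
$N^{-1}\sum_{k\le N}f(kx)\to0$. By (\ref{sweep}), such points form a
null set. \qed

\end{document}
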